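# Keller–Segel fronts in shifting habitats without a smallness condition on the chemotaxis

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the attractive parabolic–elliptic Keller–Segel system with logistic growth in a shifting habitat. We prove that the spreading theorems of Shen and Xue hold for every strength of chemotaxis, settle the critical habitat speed, and locate the front up to a bounded error. We weaken the condition for convergence behind the front from $b>2\chi\mu$ to $b\ge\frac65\chi\mu$. For a bounded favorable habitat, we determine exactly the parameters for which the principal eigenvalue always decides survival.

## 1. Introduction

Consider
$$
u_t=u_{xx}-\chi(uv_x)_x+u\big(r(x-ct)-bu\big),\qquad 0=v_{xx}-\nu v+\mu u,\qquad x\in\mathbb R. \tag{1}
$$
Throughout, $\chi,\mu,\nu,b>0$ and $c\in\mathbb R$. The function $r$ is bounded and uniformly Hölder continuous, has limits $r(\pm\infty)$, and satisfies $r^*:=\sup r>0$. The initial datum $u_0\ge0$ is bounded, uniformly continuous and not identically zero. Put
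$$
\kappa=\sqrt{r^*},\qquad c^*=2\kappa,\qquad \sigma=\max\{c,-c^*\},\qquad a=\sqrt\nu .
$$
We consider two types of habitat.

- **Case 1:** $r(-\infty)<0<r(+\infty)=r^*$.
- **Case 2:** $r(\pm\infty)<0$.

In Case 2, $\lambda_\infty$ is the limit as $l\to\infty$ of the principal Dirichlet eigenvalue of $\partial_x^2+c\partial_x+r$ on $(-l,l)$. Shen and Xue [13] also assume $r\ge\min r(\pm\infty)$. We do not need this assumption, but our counterexamples satisfy it.

### Previous results

Shen and Xue [13] work under the hypothesis
$$
b>\chi\mu,\qquad b\ge\Big(1+\frac{(\kappa-a)_+}{2(\kappa+a)}\Big)\chi\mu, \tag{H}
$$
which Salako, Shen and Xue [11] introduced for constant $r$.

In Case 1, they prove extinction for $c>c^*$ and the spreading statements (b) and (c) of Theorem 1 below. They obtain convergence to $r^*/b$ behind the front when $b>2\chi\mu$, the stability condition of [14, 10]. In Case 2, for compactly supported data, they prove persistence if $\lambda_\infty>0$. They prove extinction if $|c|>c^*$, or if $\lambda_\infty<0$ and $\nu\ge\frac14(\sqrt{8r^*+c^2}+|c|)^2$. They leave $\lambda_\infty=0$ open. For $\chi=0$, extinction holds exactly when $\lambda_\infty\le0$ [2].

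Xue and Zhao [16] and Vo [15] recently treated time-periodic habitats, the latter in $\mathbb R^N$. For (1), their hypotheses for spreading and convergence reduce to (H) and $b>2\chi\mu$. Vo's extinction criterion for $\lambda_\infty<0$ requires $b>\chi\mu$ and an eigenfunction with $|\Phi'|\le\sqrt\nu\,\Phi$. His paper explicitly leaves open both the critical speed and the case $\lambda_\infty=0$.

For constant $r$, solutions are bounded for all $\chi$ [7], and chemotaxis does not slow spreading [5, 11]. That strong attraction does not speed up propagation is suggested by the numerics of Henderson and Rezek [9], and is conjectured for traveling waves by Shen [12].

### New results

None of our theorems assumes (H).

**Theorem 1.** *Assume Case 1, and let $\varepsilon>0$ be small.*

**(a)** *If $u_0$ has compact support and $c\ge c^*$, then $\|u(t)\|_\infty\to0$.*

**(b)** *If $u_0$ has compact support and $c<c^*$, then $u\to0$ uniformly outside $[(\sigma-\varepsilon)t,(c^*+\varepsilon)t]$, and*
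$$\liminf_{t\to\infty}\ \inf_{(\sigma+\varepsilon)t\le x\le(c^*-\varepsilon)t}u>0 .$$

**(c)** *If $u_0$ vanishes near $-\infty$ and $\liminf_{x\to+\infty}u_0>0$, then $u\to0$ uniformly on $x\le(\sigma-\varepsilon)t$, and*
$$\liminf_{t\to\infty}\ \inf_{x\ge(\sigma+\varepsilon)t}u>0 .$$

**(d)** *In the persistence regions of (b) and (c), $u\to r^*/b$ uniformly, provided that*
$$
b\ge\tfrac65\chi\mu\qquad\text{or}\qquad b>\tfrac14\sqrt{r^*/\nu}\;\chi\mu. \tag{2}
$$

The next theorem gives Bramson's logarithmic delay [4]. To my knowledge, it was not known for any $\chi>0$, even for constant $r$.

**Theorem 2.** *Let $u_0$ have compact support, let $c<c^*$, and assume*
$$\int_0^\infty\sup_{z\ge x}\,(r^*-r(z))\,dx<\infty .$$
*Constant $r$ is allowed. Put $X(t)=c^*t-\frac3{c^*}\ln t$. Then $u(t,x)\le Ce^{-\kappa(x-X(t))/2}$ for all $x$ and all large $t$, and*
$$\liminf_{t\to\infty}\ \inf_{st\le x\le X(t)+L}u>0\qquad\text{for all } s\in(\sigma,c^*),\ L\in\mathbb R .$$
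*In particular, $\max\{x:u(t,x)=\theta\}=X(t)+O(1)$ for every small $\theta>0$.*

For Case 2, define
$$
\beta(c,\nu)=\sup_{0\le f\in C_c^\infty,\ f\not\equiv0}\ \frac{\int e^{cx}f^2\,(cV_f'-V_f'')}{2\int e^{cx}f^3},\qquad V_f=(\nu-\partial_x^2)^{-1}f .
$$
We say that $u$ *persists* if $\liminf_{t\to\infty}\inf_{|x-ct|\le L}u>0$ for every $L$, and *dies out* if $\|u(t)\|_\infty\to0$.

**Theorem 3.** *The following hold in Case 2.*

**(a)** *We have $u(t_n,x_n)\to0$ whenever $t_n\to\infty$ and $|x_n-ct_n|\to\infty$. If $\lambda_\infty>0$, every solution persists. If $|c|\ge c^*$, every solution dies out.*

**(b)** *If $b\ge\beta(c,\nu)\chi\mu$ and $\lambda_\infty\le0$, every solution dies out.*

**(c)** *If $b<\beta(c,\nu)\chi\mu$, there is a smooth $r$ in Case 2 with $\lambda_\infty=0$ and the following property. For every compactly supported $u_0$ there is $\varepsilon_0>0$ such that, for $0\le\varepsilon\le\varepsilon_0$, the solution with growth rate $r-\varepsilon$ persists. The eigenvalue for this growth rate is $-\varepsilon$.*

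**(d)** *We have $\beta=\frac12$ if $|c|\le\sqrt\nu$. In general,*
$$\frac12\le\beta(c,\nu)\le\frac12+\frac{(|c|-\sqrt\nu)_+}{8(|c|+\sqrt\nu)}<\frac58 .$$

Thus the criterion "persistence if and only if $\lambda_\infty>0$" holds for all habitats in Case 2 exactly when $b\ge\beta\chi\mu$.

I do not claim that (2) is optimal. For comparison, $r^*/b$ is linearly unstable when $\chi\mu/b>(1+\sqrt{\nu/r^*})^2$. The second condition in (2) reaches this threshold at $\nu=r^*$. For other $\nu$ a gap remains.

### The main identity

Put
$$
P=\int_{-\infty}^xe^{-a(x-y)}u\,dy,\qquad Q=\int_x^\infty e^{-a(y-x)}u\,dy .
$$
Then $P_x=u-aP$, $Q_x=aQ-u$, $v=\frac\mu{2a}(P+Q)$ and $v_x=\frac\mu2(Q-P)$. Hence $uv_x=\frac\mu2(PQ)_x$, and (1) becomes
$$
u_t=\Big(u-\frac{\chi\mu}2PQ\Big)_{xx}+u(r-bu),\qquad PQ\ge0. \tag{3}
$$
So attraction can only decrease the integral of $u$ against a convex function. This replaces the pointwise comparison that leads to (H).

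## 2. Basic estimates

A unique nonnegative classical solution exists locally and continues as long as it stays bounded [10, 13].

We use Aronson's theorem [1] for $w_t=w_{xx}-(Bw)_x+qw$ with bounded $B$ and $q$. Bounded solutions are represented by a fundamental solution. For time differences at most $1$, it has upper and lower Gaussian bounds whose constants depend only on $\|B\|_\infty$ and $\|q\|_\infty$.

**Lemma 4.** *The solution is global, and $M:=\sup u<\infty$. For $0<s\le\min\{1,t\}$,*
$$
\frac1{C_0\sqrt s}\int e^{-C_0(x-y)^2/s}u(t-s,y)\,dy\le u(t,x)\le\frac{C_0}{\sqrt s}\int e^{-(x-y)^2/(C_0s)}u(t-s,y)\,dy. \tag{4}
$$
*Both $M$ and $C_0$ are bounded in terms of $\chi,\mu,\nu,b,\|r\|_\infty,\|u_0\|_\infty$.*

*Proof.* Let $\eta=\operatorname{sech}(\epsilon(x-x_0))$ with $0<\epsilon\le a$. Then $|\eta'|\le\epsilon\eta$, $|\eta''|\le\epsilon^2\eta$ and $\eta(x)\le e^{\epsilon|x-y|}\eta(y)$. Young's convolution inequality gives
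$$\int\eta(v^2+v_x^2)\le C\int\eta u^2,$$
with $C$ independent of $\epsilon$ and $x_0$. Thus, for small $\epsilon$,
$$
\frac d{dt}\int\eta u\le(\epsilon^2+\sup r)\int\eta u-\frac b2\int\eta u^2. \tag{5}
$$
By Cauchy–Schwarz, $\int\eta u$ is bounded uniformly in $t$ and $x_0$. Hence $v_x$ is bounded.

Since $u_t\le u_{xx}-(\chi v_xu)_x+r^*u$, Aronson's theorem gives the upper bound in (4). Together with the bound on $\int\eta u$, this bounds $u$. Now $r-bu$ is bounded, and the lower bound follows too. ∎

We record three consequences.

*Compactness.* We can write
$$
u_t=u_{xx}-\chi v_xu_x+\big(r-\chi\nu v+(\chi\mu-b)u\big)u. \tag{6}
$$
Interior $L^p$ and Schauder estimates bound $u,u_t,u_x,u_{xx}$ in Hölder norms for $t\ge1$. If $t_n\to\infty$, a subsequence of $u(t+t_n,x+x_n)$ therefore converges in $C^{1,2}_{\rm loc}$. The limit is a bounded *entire* solution, that is, one defined for all $t\in\mathbb R$, of the limiting system.

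*Tails.* If $u_0$ vanishes near $+\infty$, then by (4) the functions $u$ and $Q$ decay there faster than any exponential, locally uniformly in $t$. For $t>0$, so do $u_t,u_x,u_{xx}$, by interior estimates. The symmetric statement holds at $-\infty$. This justifies the integrations by parts below.

*Harnack inequality.* Apply (4) with $s=1$, Hölder's inequality, and $u\le M$. For a fixed small $\vartheta\in(0,C_0^{-2})$, we get
$$
u(t,x)\le C_R\,u(t,y)^\vartheta\qquad(t\ge1,\ |x-y|\le R). \tag{7}
$$
Inequalities of this type were used in [3, 5, 13].

**Lemma 5.** *If $r(-\infty)<0$, $t_n\to\infty$ and $x_n-ct_n\to-\infty$, then $u(t_n,x_n)\to0$. The same holds with $+\infty$ in place of $-\infty$.*

*Proof.* Any limit $U$ of the translates is a bounded entire solution with a constant negative growth rate. By (5) with $\epsilon$ small, $J=\int\eta U$ satisfies $J'\le-\gamma J$ for some $\gamma>0$. Since $J\ge0$ is bounded on $\mathbb R$, it vanishes. ∎

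**Lemma 6.** *Suppose that $\partial_y^2+s\partial_y+\rho(y)$, with $\rho$ continuous, has principal Dirichlet eigenvalue $\Lambda>0$ on $[-l,l]$. For each $\delta>0$ there is $\delta'>0$ with the following property. Let $\xi(t)=x_0+st$ and $1\le t_1\le t_2$, and suppose*
$$r(\xi(t)+y-ct)\ge\rho(y)\qquad(|y|\le l,\ t_1\le t\le t_2).$$
*If $u(t_1,\xi(t_1))\ge\delta$, then $u(t,\xi(t))\ge\delta'$ on $[t_1,t_2]$.*

*Proof.* Let $\psi_0>0$ be the adjoint principal eigenfunction. Put $\psi=\psi_0^q$ with $q>1$, extended by zero. Then $\psi\in C^1\cap W^{2,1}$. If $q$ is close to $1$, there is $\gamma>0$ such that, on $(-l,l)$,
$$
\psi''-s\psi'+\rho\psi=\big(q\Lambda-(q-1)\rho\big)\psi+\frac{q-1}q\frac{\psi'^2}\psi\ge2\gamma\psi+\gamma|\psi'| .
$$
Therefore $m(t)=\int\psi(y)u(t,\xi(t)+y)\,dy$ satisfies
$$
m'\ge\int u\,\big[(2\gamma-bu)\psi+(\gamma-\chi|v_x|)|\psi'|\big].
$$
By (7), $u\le C_Rm^\vartheta$ for $|y|\le R$. Hence $|v_x|\le C_R'm^\vartheta+Ce^{-a(R-l)}$ for $|y|\le l$.

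Choose $R$ large and then $m_0>0$ small. Then $m'\ge\gamma m$ whenever $m\le m_0$, so $m(t)\ge\min\{m(t_1),m_0\}$. Finally, (7) converts lower bounds on $u(t,\xi(t))$ into lower bounds on $m(t)$, and conversely. ∎

For constant $\rho$ we have $\Lambda=\rho-s^2/4-\pi^2/(4l^2)$. So if $r(+\infty)=r^*$ and $|s|<c^*$, there is $L_s$ such that Lemma 6 applies to every segment of speed $s$ in $\{t\ge1,\ x-ct\ge L_s\}$.

## 3. Spreading: proof of Theorem 1(a)–(c)

**Upper bounds.** Suppose that $u_0$ vanishes near $+\infty$, and let $k>0$. Testing (3) with $e^{kx}$ gives
$$
\frac d{dt}\int e^{kx}u\le(k^2+r^*)\int e^{kx}u-b\int e^{kx}u^2. \tag{8}
$$
Take $k=\kappa$, so that $k^2+r^*=\kappa c^*$. Integration in time gives
$$\int_0^\infty\!\!\int e^{\kappa(x-c^*t)}u^2\,dx\,dt<\infty .$$
Since $u$ is uniformly continuous for $t\ge1$,
$$
\sup_{x\ge c^*t-L}u(t,x)\to0\qquad\text{for every }L. \tag{9}
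$$
Likewise, if $u_0$ vanishes near $-\infty$, then $\sup_{x\le-c^*t+L}u\to0$. Together with Lemma 5, these facts give all the decay statements in (b) and (c).

For (a), suppose that $u(t_n,x_n)\ge\delta>0$ with $t_n\to\infty$. By (9), $x_n-c^*t_n\to-\infty$. Since $c\ge c^*$, also $x_n-ct_n\to-\infty$. This contradicts Lemma 5.

**Lower bound in (b).** Put $s_1=\sigma+\varepsilon/2$ and $s_2=c^*-\varepsilon$. For large $T$, Lemma 6 bounds $u$ below on the ray $x=s_2t$, $t\ge T$. Apply the lemma again to all forward rays of speed $s_1$ starting on this ray. They stay in $\{x-ct\ge L_{s_1}\}$ because $s_1>c$, and they cover the region
$$s_1t+(s_2-s_1)T\le x\le s_2t.$$
This proves (b).

**Lower bound in (c).** By (4), $\inf_{x\ge0}u(1,x)>0$. If $c<c^*$, apply Lemma 6 to the rays of speed $s_1$ from $(1,x_0)$, for all large $x_0$. If $c\ge c^*$, apply it with speed $0$ to the segments from $(1,x)$ to $(t,x)$, where $x\ge(c+\varepsilon)t$ and $t$ is large. ∎

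**Remark (higher dimensions).** In $\mathbb R^N$, the Green function $\mathcal G$ of $\nu-\Delta$ is radially decreasing. For convex $\psi$, the symmetrization familiar from Keller–Segel virial identities gives
$$
\int u\nabla v\cdot\nabla\psi=\frac\mu2\iint\nabla\mathcal G(x-y)\cdot\big(\nabla\psi(x)-\nabla\psi(y)\big)u(x)u(y)\,dx\,dy\le0 .
$$
Take $\psi=e^{\kappa x\cdot e}$ with $|e|=1$, and use Aronson's upper bound. Every bounded solution with compactly supported datum then satisfies $u\le Ce^{-\kappa(|x|-c^*t)}$, whatever the value of $\chi>0$.

## 4. Convergence: proof of Theorem 1(d)

Take $(t_n,x_n)$ in a persistence region, with $t_n\to\infty$. By (b) or (c) with $\varepsilon/2$, any limit of the translates is a bounded entire solution with growth rate $r^*$ and positive infimum. After rescaling, it solves
$$
u_t=du_{xx}-\alpha(uv_x)_x+u(1-u),\qquad v-v_{xx}=u, \tag{10}
$$
where $d=\nu/r^*$ and $\alpha=\chi\mu/b$. It therefore suffices to prove the following.

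**Proposition 7.** *If $\alpha\le\frac56$ or $\alpha<4\sqrt d$, every bounded entire solution of (10) with $\inf u>0$ equals $1$.*

*Proof.* In Steps 1–3 we assume $\alpha\le\frac56$.

**Step 1: $V:=\sup v\le\frac{21}{20}$.** For this step we may pass to a limit of translates and assume $v(0,0)=V$. Let $K=\frac12e^{-|x|}$ and $F=v^2-v_x^2$. Then
$$uv_x=\tfrac12F_x,\qquad u^2=(1-\partial_x^2)(v^2)+2v_x^2+v_{xx}^2 .$$
Convolving (10) with $K$ gives
$$
v_t=dv_{xx}+\frac\alpha2(F-K*F)+v-v^2-K*(2v_x^2+v_{xx}^2).
$$
Write $v(0,x)=V(1-f(x))$, so that $f(0)=f'(0)=0$. Evaluating at the maximum point gives
$$
1-\frac1V\le\int K\Big[\alpha f-\frac\alpha2f^2-\Big(2-\frac\alpha2\Big)f'^2-f''^2\Big]. \tag{11}
$$

Let $\mathbb E$ denote integration against $e^{-x}dx$ on $(0,\infty)$. The functions $1$ and $\ell=x-1$ are orthonormal for this measure. Put $m=\mathbb Ef$ and $n=\mathbb E[\ell f']$. Integration by parts gives
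$$
\mathbb Ef'=\mathbb Ef''=m,\qquad \mathbb E[\ell f]=n+m,\qquad \mathbb E[\ell f'']=n-m .
$$
By Bessel's inequality,
$$
\mathbb E\Big[\frac\alpha2f^2+\Big(2-\frac\alpha2\Big)f'^2+f''^2\Big]\ge\Big(4+\frac\alpha2\Big)m^2-(2-\alpha)mn+3n^2\ge\frac{11}3m^2 .
$$
The same argument applies to $f(-x)$. Hence (11) gives
$$1-\frac1V\le\max_m\Big(\alpha m-\frac{11}3m^2\Big)=\frac{3\alpha^2}{44}\le\frac{25}{528}<\frac1{21}.$$

**Step 2: $\inf u\ge\frac34$.** Some limit of translates attains the positive value $\inf u$. At that point, (10) gives $1-\alpha v-(1-\alpha)u\le0$. By Step 1,
$$\inf u\ge1-\frac{\alpha}{20(1-\alpha)}\ge\frac34 .$$

**Step 3: entropy.** Put $w=u-1$, $z=v-1$ and $h=u\ln u-u+1$. Then $0\le h\le w^2$, and
$$
h_t=dh_{xx}-\alpha(hv_x)_x-d\frac{u_x^2}u+\alpha w^2-\alpha wz-uw\ln u .
$$
The function $u\ln u/(u-1)$ is increasing. Step 2 therefore gives $uw\ln u\ge3\ln(4/3)\,w^2$, and $3\ln(4/3)>0.86>\alpha$.

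Let $\eta=\operatorname{sech}(\epsilon x)$ with $\epsilon$ small. Since $w=z-z_{xx}$,
$$\int\eta wz=\int\eta(z^2+z_x^2)-\frac12\int\eta''z^2\ge0 .$$
It follows that
$$\frac d{dt}\int\eta h\le-\big(3\ln\tfrac43-\alpha-C\epsilon\big)\int\eta h .$$
The integral is bounded for $t\in\mathbb R$, so it vanishes. Hence $u\equiv1$.

**Step 4: the case $\alpha<4\sqrt d$.** Keep $w,z,\eta$ as above. We localize the entropy $h=u-1-\ln u$, which is familiar from bounded domains [8]. Now $0\le h\le Cw^2$, and
$$
\begin{aligned}
h_t&=dh_{xx}-\alpha(wz_x)_x-d\frac{u_x^2}{u^2}+\alpha\frac{u_x}uz_x-w^2\\
&\le dh_{xx}-\alpha(wz_x)_x+\frac{\alpha^2}{4d}z_x^2-w^2 .
\end{aligned}
$$
As in Lemma 4, $\int\eta(z^2+z_x^2)\le C\int\eta w^2$. Integrating $w^2\ge-4zz_{xx}$ against $\eta$ then gives $\int\eta z_x^2\le(\frac14+C\epsilon)\int\eta w^2$. Therefore
$$\frac d{dt}\int\eta h\le-\Big(1-\frac{\alpha^2}{16d}-C\epsilon\Big)\int\eta w^2,$$
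and we conclude as in Step 3. ∎

## 5. The position of the front: proof of Theorem 2

Rescale so that $r^*=1$ and $X(t)=2t-\frac32\ln t$. We use the linearized equation to the right of a logarithmically shifted boundary, an idea of Hamel, Nolen, Roquejoffre and Ryzhik [6]; see also [3]. The new point is that the upper barrier is applied to a second primitive of $u$.

### Barriers

Let $\mathcal L=\partial_\tau-\partial_x^2-1$. For $y=x-X(\tau)\ge1$, define
$$
G=\tau^{-3/2}e^{\tau-x^2/(4\tau)}=\exp\Big(-y-\frac{(y-\frac32\ln\tau)^2}{4\tau}\Big),
$$
$$
g_\pm=y\pm\sqrt y,\qquad A_\pm=e^{\mp\tau^{-1/8}},\qquad W_\pm=A_\pm Gg_\pm .
$$
Since $\mathcal LG=-G/\tau$ and $G_x=-xG/(2\tau)$,
$$
\frac{\mathcal LW_\pm}{A_\pm G}=\pm\frac{g_\pm}{8\tau^{9/8}}-g_\pm''+\frac{yg_\pm'-g_\pm-\frac32(\ln\tau-1)g_\pm'}\tau .
$$
For $\tau\ge e$, this implies
$$
\pm\frac{\mathcal LW_\pm}{A_\pm G}\ge\frac{g_\pm}{8\tau^{9/8}}+\frac1{4y^{3/2}}-\frac{3\sqrt y\ln\tau}\tau .
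$$
Let $\tau$ be large. If $y\le\tau^{1/3}$, half of the second term absorbs the last term. If $y\ge\tau^{1/3}$, then $g_\pm\ge y/2$, and the first term absorbs it. So there is $T$ such that
$$
\pm\mathcal LW_\pm\ge\tfrac18A_\pm G\,y^{-3/2}\qquad(\tau\ge T,\ y\ge1). \tag{12}
$$

### Upper bound

Set $S(t,x)=\int_x^\infty(z-x)u(t,z)\,dz$. Then $S_{xx}=u$, and (3) gives
$$
S_t=S_{xx}-\frac{\chi\mu}2PQ+\int_x^\infty(z-x)u(r-bu)\,dz\le S_{xx}+S .
$$
Since $S\ge0$ and $S_{xx}\le M$ on $\mathbb R$, Taylor's formula gives
$$
|S_x|\le\sqrt{2MS}\le\tfrac1{16}S+8M. \tag{13}
$$

On $y=1$, we have $W_+\to2/e$ and $\partial_xW_+/W_+\to-\frac14$ as $\tau\to\infty$. Enlarge $T$ so that $W_+\ge\frac12$ and $-\partial_xW_+\ge\frac18W_+$ there for $\tau\ge T$. We also require $\operatorname{supp}u_0\subset(-\infty,X(T)]$.

On $x\ge X(t+T)+1$, consider
$$Z(t,x)=S(t,x)-256M\,W_+(t+T,x).$$
We have $Z_t\le Z_{xx}+Z$ and $Z(0,\cdot)\le0$. By (13), $-Z_x\le Z/16$ on the lateral boundary.

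The function $e^{x-3t}Z$ tends to zero as $x\to\infty$, locally uniformly in $t$. On a finite time interval, the differential inequality excludes a positive maximum away from the lateral boundary. A positive maximum on that boundary is also impossible, because there $(e^xZ)_x\ge\frac{15}{16}e^xZ>0$. Hence $Z\le0$.

Now $\int_{x+1}^{x+2}u\le S(t,x)$, $u\le M$, and $X(t+T)-X(t)$ is bounded for $t\ge1$. Thus
$$\int_x^{x+1}u(t,z)\,dz\le Ce^{-(x-X(t))/2}\qquad(t\ge1,\ x\in\mathbb R).$$
By (4), $u\le Ce^{-(x-X(t))/2}$ for $t\ge2$, as claimed. With $\delta=\frac12\min\{1,a\}$, convolution also gives
$$
u+v+|v_x|\le Ce^{-\delta(x-X(t))}\qquad(t\ge2). \tag{14}
$$

### Lower bound

Let $\omega(t)=\sup_{z\ge X(t)-ct}(1-r(z))$. By the hypothesis on $r$ and because $c<2$, this function is integrable on $[1,\infty)$. Define
$$
\mathcal Mw=w_t-w_{xx}-w+\chi v_xw_x+(\chi\nu v+bu+\omega)w .
$$
By (6), $\mathcal Mu\ge0$ for $x\ge X(t)$.

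Iterating the lower bound in (4) gives $u(n,x)\ge c_ne^{-2C_0x^2/n}$ for integers $n\ge1$, with $c_n>0$. Fix $n>\max\{2,8C_0T\}$. For $t\ge n$ and $y=x-x_0-X(t-n+T)\ge1$, set
$$
\underline u(t,x)=\epsilon\,e^{-\int_n^t\omega}\,W_-(t-n+T,\,x-x_0).
$$
In this region,
$$x-X(t)\ge x_0+y-C,\qquad W_-+|\partial_xW_-|\le CA_-Gy^2,$$
with $C$ independent of $x_0$. By (12) and (14),
$$
\mathcal M\underline u\le\epsilon\,e^{-\int_n^t\omega}A_-G\Big[-\tfrac18y^{-3/2}+Cy^2e^{-\delta(x_0+y)}\Big].
$$
Fix $x_0$ so large that the bracket is negative and the region lies in $\{x\ge X(t)\}$. Since $2C_0/n<1/(4T)$, we can then choose $\epsilon>0$ such that $\underline u\le u$ at $t=n$.

The function $\underline u$ vanishes at $y=1$ and at infinity. By comparison, $u\ge\underline u$ throughout the region. At $y=2$, $\underline u$ is bounded below by a positive constant. So (7) gives
$$\liminf_{t\to\infty}\ \inf_{|x-X(t)|\le L}u>0\qquad\text{for every }L>0 .$$

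Finally, choose $s_1\in(\sigma,s)$. Apply Lemma 6 to the forward rays of speed $s_1$ from $(t_1,X(t_1))$, for all large $t_1$. For large $t$, these rays cover $st\le x\le X(t)$. ∎

## 6. A bounded favorable habitat: proof of Theorem 3

Reflection allows us to assume $c\ge0$; note that $\beta(-c,\nu)=\beta(c,\nu)$. We work in the moving frame, where
$$
u_t=\mathcal Au-\chi(uv_x)_x-bu^2,\qquad \mathcal A=\partial_x^2+c\partial_x+r(x). \tag{15}
$$
Define
$$
\mathcal D(f)=\int e^{cx}(f'^2-rf^2),\qquad
N(f)=\frac{\chi\mu}2\int e^{cx}f^2(cV_f'-V_f'')-b\int e^{cx}f^3 .
$$
By Rayleigh's formula, $-\lambda_\infty$ is the infimum of $\mathcal D(f)/\int e^{cx}f^2$ over $H^1(e^{cx}dx)\setminus\{0\}$. By the definition of $\beta$ and approximation,
$$
N(f)\le(\beta\chi\mu-b)\int e^{cx}f^3 \tag{16}
$$
for every bounded continuous $f\ge0$ in $L^2(e^{cx}dx)$.

### Proof of (d)

Form $P$ and $Q$ from $f$ in place of $u$. Then
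$$
cV_f'-V_f''=f+\tfrac12\big[(c-a)Q-(c+a)P\big].
$$
For the test function $f(x/\epsilon)$ we have $P,Q=O(\epsilon)$, so $\beta\ge\frac12$. If $c\le a$, the bracket is nonpositive, so $\beta=\frac12$.

Let $c>a$ and $k=c+a$. The equations for $P'$ and $Q'$ give the identity
$$
e^{cx}(f-kQ)^2(f+kP)=e^{cx}\big[f^3-kf^2(2Q-P)\big]+k^2\big(e^{cx}Q^2P\big)' .
$$
The left side is nonnegative, and $Q^2P$ has compact support. Hence
$$\int e^{cx}f^2(2Q-P)\le\frac1{c+a}\int e^{cx}f^3 .$$
Since $(c-a)Q-(c+a)P\le\frac{c-a}2(2Q-P)$, we obtain $\beta\le\frac12+\frac{c-a}{8(c+a)}$. ∎

### Proof of (a) and (b)

The first statement in (a) is Lemma 5. Persistence for $\lambda_\infty>0$ follows from (7) and Lemma 6, with $s=c$, $\rho=r$ and $l$ large.

By Lemma 5, extinction will follow once we show that every limit $U$ of time translates $u(t+t_n,x)$, $t_n\to\infty$, is zero. Let $V$ be the signal of $U$.

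**Decay of $U$.** By Lemma 5, $U$ tends to zero as $|x|\to\infty$, uniformly in $t$. Hence so do $V$ and $V_x$. For some $\gamma>0$ and all large $|x|$, we therefore have
$$U_t\le U_{xx}+(c-\chi V_x)U_x-\gamma U .$$
For small $\delta>0$ and large $R$, the function $e^{-cx_+-\delta|x|}$ is a supersolution on $|x|\ge R$. Compare $U$ with $Ce^{-cx_+-\delta|x|}+Me^{-\gamma(t-t_0)}$ and let $t_0\to-\infty$. This gives
$$
U(t,x)\le Ce^{-cx_+-\delta|x|}\qquad\text{on }\mathbb R^2. \tag{17}
$$
Interior estimates give the same bound for $|U_t|,|U_x|,|U_{xx}|$.

**The case $c\ge c^*$.** The computation (8), in the moving frame and with $k=c/2$, gives
$$
\frac d{dt}\int e^{cx/2}U\le\Big(r^*-\frac{c^2}4\Big)\int e^{cx/2}U-b\int e^{cx/2}U^2 .
$$
Thus $\int e^{cx/2}U$ is bounded and nonincreasing, and $\int e^{cx/2}U^2\to0$ along a sequence $t\to-\infty$. By (17), $\int e^{cx/2}U\to0$ along the same sequence. Hence $U\equiv0$.

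**The case $\lambda_\infty\le0$ and $b\ge\beta\chi\mu$.** Put $E(t)=\int e^{cx}U^2$. Integration by parts gives
$$-\int e^{cx}U(UV_x)_x=\frac12\int e^{cx}U^2(cV_x-V_{xx}),$$
and therefore
$$
\tfrac12E'=-\mathcal D(U)+N(U). \tag{18}
$$
Here $\mathcal D\ge0$, and $N(U)\le0$ by (16). So $E$ is bounded and nonincreasing.

Suppose $U\not\equiv0$, and let $U^*$ be a limit of time translates of $U$ as $t\to-\infty$. By (17), its energy is the constant $\sup E>0$. By (18), $\mathcal D(U^*(t))=0$ for all $t$. So $U^*(t)$ minimizes $\mathcal D$, and $\mathcal AU^*(t)=0$.

Any two solutions of $\mathcal Af=0$ with the decay (17) are proportional, because $e^{cx}(f_1f_2'-f_1'f_2)$ is constant and tends to zero at infinity. Since $U^*\ge0$ has constant energy, it is independent of $t$. Equation (15) now reduces to
$$\chi(U^*V_x^*)_x+b(U^*)^2=0 .$$
Integrating over $\mathbb R$ gives $U^*=0$, a contradiction. ∎

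### Proof of (c)

We construct a habitat whose principal eigenfunction $\phi$ satisfies $N(\phi)>0$. We then show that a small solution is close to a multiple of $\phi$, and therefore grows.

**Step 1: the habitat.** Since $b<\beta\chi\mu$, there is $0\le f\in C_c^\infty$ with $N(f)>0$. Fix $k>c$. Add to $f$ a small multiple of a smooth positive function that equals $e^{-k|x|}$ for large $|x|$. This gives $\phi_0>0$ with $N(\phi_0)>0$.

The function $g_0=-\phi_0'/\phi_0$ equals $k\operatorname{sgn}x$ for large $|x|$. Fix $K>k$ with $K^2\ge\|g_0'-g_0^2+cg_0\|_\infty$. For large $R$, choose a smooth $g$ that

- equals $g_0$ on $[-R,R]$,
- is nondecreasing on each component of $|x|\ge R$, and
- equals $K\operatorname{sgn}x$ for $|x|\ge R+1$.

Put
$$
\phi=\phi_0(0)\,e^{-\int_0^xg},\qquad r=g'-g^2+cg .
$$
Then $\mathcal A\phi=0$ and $0<\phi\le\phi_0$, with equality on $[-R,R]$. By dominated convergence, we can fix $R$ so that $N(\phi)>0$.

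We have $r(+\infty)=-K^2+cK<0$ and $r(-\infty)=-K^2-cK=\min r$. For test functions $\zeta$,
$$\mathcal D(\zeta)=\int e^{cx}\phi^2\big((\zeta/\phi)'\big)^2\ge0,$$
while $\mathcal D(\phi)=0$. Hence $\lambda_\infty=0$ and $r^*>0$.

The function $\psi=e^{cx}\phi$ is integrable, satisfies $|\psi'|\le C\psi$, and solves $\psi''-c\psi'+r\psi=0$. Fix $\gamma>0$ such that $r\le-\gamma$ outside a compact set.

**Step 2: one moment controls the solution.** Fix a compactly supported $u_0$. Let $u$ be the solution with growth rate $r-\varepsilon$, where $0\le\varepsilon\le\gamma/4$. All constants below are independent of $\varepsilon$. Put $I=\int u$ and $m=\int\psi u$. Since $r+\gamma\le C\psi$ and $u\le M$,
$$
-CI\le I'\le-\gamma I+Cm. \tag{19}
$$
Also,
$$
m'=-\varepsilon m+B(u),\qquad B(u)=\chi\int\psi'uv_x-b\int\psi u^2. \tag{20}
$$
The functional $B$ is quadratic, and integration by parts gives $B(\phi)=N(\phi)$.

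We claim that
$$
\|u(t)\|_\infty\le Cm(t)\qquad(t\ge0). \tag{21}
$$
Since $m\le M\int\psi$, (19) shows that $I$ is bounded. By (4) and the first inequality in (19), $\|u(t)\|_\infty\le CI(t)$. Hence $|B(u)|\le C\|u\|_\infty m\le C_1Im$, and in particular $|m'|\le Cm$. The ratio $Y=I/m$ satisfies
$$
Y'\le(-\gamma+\varepsilon+C_1I)Y+C .
$$
At times when $C_1I\le\gamma/4$, this gives $Y'\le-\frac\gamma2Y+C$.

To treat the other times, fix $T$ with $e^{-\gamma T}\sup I\le\gamma/(8C_1)$. For $t\ge T$, (19) and $|m'|\le Cm$ give
$$
I(t)\le e^{-\gamma T}\sup I+C\int_{t-T}^tm\le\frac\gamma{8C_1}+C_Tm(t).
$$
So $Y(t)\le2C_T$ whenever $t\ge T$ and $C_1I(t)\ge\gamma/4$.

Thus $Y'<0$ whenever $t\ge T$ and $Y$ is large. On $[0,T]$, $Y$ is bounded because $m(t)\ge m(0)e^{-Ct}$. Hence $Y$ is bounded, which proves (21). It follows that
$$
|m'|\le(\varepsilon+Cm)m. \tag{22}
$$

**Step 3: $m$ stays away from zero.** We claim that, for all sufficiently small $\delta>0$, we have $m(t)>\delta$ for all $t\ge0$ and all $\varepsilon\in[0,\delta^2]$.

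Otherwise there are $\delta_n\to0$ and $\varepsilon_n\le\delta_n^2$ such that the corresponding solutions $u_n$ have first times $t_n$ with $m_n(t_n)=\delta_n$. Then $m_n'(t_n)\le0$.

On $[0,t_n]$ we have $m_n\ge\delta_n\ge\varepsilon_n$. By (22), the functions $1/m_n$ are uniformly Lipschitz there. Consequently $t_n\to\infty$, and $m_n(t_n+t)/\delta_n\to1$ locally uniformly in $t\le0$.

Put $w_n(t,x)=u_n(t_n+t,x)/\delta_n$. By (21) and interior estimates, a subsequence converges locally uniformly on $(-\infty,0]\times\mathbb R$. The limit $w\ge0$ is bounded and satisfies
$$w_t=\mathcal Aw,\qquad \int\psi w=1 .$$
The comparison that proved (17) gives the same decay for $w$.

Let $\tilde w=w-\phi/\!\int\psi\phi$. Then $\tilde w_t=\mathcal A\tilde w$ and $\int\psi\tilde w=0$. The energy $\int e^{cx}\tilde w^2$ is bounded and has derivative $-2\mathcal D(\tilde w)\le0$. As in the proof of (b), any limit of time translates of $\tilde w$ as $t\to-\infty$ is at each time a multiple of $\phi$. This multiple is zero because its integral against $\psi$ vanishes. So the energy tends to zero as $t\to-\infty$, and $\tilde w\equiv0$.

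By (20) and dominated convergence,
$$
0\ge\frac{m_n'(t_n)}{\delta_n^2}=-\frac{\varepsilon_n}{\delta_n}+B(w_n(0))\longrightarrow\frac{N(\phi)}{(\int\psi\phi)^2}>0 .
$$
This contradiction proves the claim.

Fix such a $\delta$ with $\varepsilon_0:=\delta^2<\min\{r^*,\gamma/4\}$. Since $m>\delta$, $u\le M$ and $\psi\in L^1$, the maximum of $u(t,\cdot)$ on some fixed bounded interval stays above a positive constant. By (7), $u$ persists. ∎
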